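\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\diag{diag}
\DeclareMathOperator\tr{tr}
\newcommand{\R}{\mathbb R}
\newcommand{\fr}{\mathfrak}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Semi-homogeneous cones and their affine spheres in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify, in every dimension, the regular convex cones whose automorphism group has an orbit of codimension at most one. Such a cone is assembled from two smaller ones by a construction of Siegel type, or is given by an inequality of power, norm or logarithmic type over a homogeneous cone, or belongs to one of four exceptional families in dimensions 5, 8, 14 and 26. For a class of these cones which includes the power, root-determinant and log-determinant cones, we express the complete hyperbolic affine spheres by elementary functions and hyperelliptic integrals.
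\end{abstract}

\section{Introduction}

A convex cone $K\subset\R^n$ is \emph{regular} if it is closed, has interior points and contains no line. The interior of such a cone is foliated by complete hyperbolic affine spheres asymptotic to its boundary. These hypersurfaces are governed by a Monge-Amp\`ere equation and can rarely be written down. The equation becomes an ordinary differential equation (ODE) if $K$ is \emph{semi-homogeneous}, that is, if its automorphism group has an orbit of codimension at most one in the interior. It is therefore natural to ask for all such cones.

For $n=3$ Hildebrand \cite{H1} classified them and computed their affine spheres, which were studied further by Lin and Wang \cite{LW}. He also solved the equation on rotationally symmetric power cones of any dimension \cite[Section 6]{H2}. Recently Valiakhmetov, Obzherin, Chernov and Hildebrand obtained the classification for $n=4$ \cite{V1} and derived the ODEs for six four-dimensional families \cite{V2}. Both classifications go through normal forms of one or two matrices and are tied to the dimension. In arbitrary dimension, homogeneous cones have been described recursively by Vinberg \cite{Vin} and Rothaus \cite{Ro}. Some semi-homogeneous cones also occur in convex projective geometry, among them the generalized cusps of \cite{BCL} and a family of $SL(2,\R)$-invariant cones in $\R^5$ \cite{CM}.

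In this paper we classify the semi-homogeneous cones for all $n$ (Theorem \ref{main}). As in the theory of Vinberg and Rothaus, on which we build, the answer is recursive: each such cone is obtained by repeating one construction, starting from rays and at most one cone from a short list. We then compute the affine spheres for a large class of the cones in this list (Theorem \ref{spheres}), following the method of \cite{H1}. Two limitations should be stated. Unlike the lists for $n\le4$, ours has overlaps, and we do not decide when two of its members are isomorphic. Moreover, our closed formulas do not cover all semi-homogeneous cones.

Section \ref{s2} recalls the canonical potential and some properties of automorphisms. Section \ref{s3} contains the classification, and Section \ref{s4} the formulas for the affine spheres.

\section{Affine spheres and the canonical potential}\label{s2}

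Let $K\subset V=\R^n$ be a regular cone with interior $K^o$ and dual cone $K^*$. The problem
\begin{equation}\label{MA}
\det F''=e^{2F},\qquad F''\succ0,\qquad F|_{\partial K}=+\infty
\end{equation}
has a unique solution on $K^o$, the \emph{canonical potential}. Its level sets are the complete hyperbolic affine spheres asymptotic to $\partial K$, and $F(gx)=F(x)-\log|\det g|$ for $g\in\Aut K$ \cite{CY,Lo,H2,Fox}. A change of the volume form only adds a constant to $F$.

Suppose that $F$ satisfies the first two conditions in \eqref{MA} and that $F(\lambda x)=F(x)-n\log\lambda$. Then its level sets are hyperbolic affine spheres, and the metric $F''$ is the product of a line and a multiple of their affine metric \cite{Lo}. A complete hyperbolic affine sphere is asymptotic to the boundary of the cone it generates \cite{CY}. Hence such an $F$ is the canonical potential as soon as the metric $F''$ is complete.

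Let $G$ be the identity component of $\Aut K$ and $\fr g$ its Lie algebra. The group $G$ acts properly and isometrically on $(K^o,F'')$. Stabilizers are compact, compact subgroups have fixed points, and a subgroup with an open orbit is transitive. For $x\in K^o$ the functional $x^*=-F'(x)$ is interior to $K^*$. Differentiating the transformation law of $F$ gives
\begin{equation}\label{id}
x^*(Xx)=\tr X,\qquad x^*(Xv)=F''(x)(Xx,v)\qquad(X\in\fr g,\ v\in V).
\end{equation}
In particular, $x^*(X^2x)>0$ if $X\ne0$ is nilpotent.

In the sequel, eigenspaces and weight spaces are understood in the generalized sense. The next lemma, which applies equally to $K^*$, follows by normalizing $e^{tX}v$ and letting $t\to\pm\infty$.

\begin{lemma}\label{lim}
Let $X\in\fr g$.

(i) If $X$ is nilpotent, $v\in K$ and $X^pv\neq0=X^{p+1}v$, then $p$ is even and $X^pv\in K$.

(ii) Let $X$ have real eigenvalues, and let $V_\lambda$ be the eigenspace of the largest or the smallest one. If $X$ is scalar on $V_\lambda$, then the spectral projection onto $V_\lambda$ maps $K$ into $K$. Otherwise $(X-\lambda)V_\lambda$ contains a nonzero vector of $K$.
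\end{lemma}

A connected linear group is \emph{triangular} if it is conjugate to a group of real upper triangular matrices. Such a group acts freely on the interior of an invariant regular cone, and it fixes a ray in every nonzero invariant pointed closed cone \cite{Vin0}. It even fixes an extreme ray. Indeed, if the fixed ray is interior to a minimal invariant face, then the group acts on this face by scalars, so the face is a ray.

\section{Semi-homogeneous cones in $\R^n$}\label{s3}

\subsection{The cones}\label{cones}

We use the following facts from \cite{Vin}. A homogeneous cone $C\subset V$ admits a triangular group $T$ which is simply transitive on $C^o$. For any such $T$, a Cartan subalgebra $\fr a$ of its Lie algebra $\fr t$ is diagonalizable, and there is a basis $\eps_1,\dots,\eps_r$ of $\fr a^*$ with
\[
V=\bigoplus_i\R e_i\oplus\bigoplus_{i<j}V_{ij},\qquad \fr t=\fr a\oplus\bigoplus_{i<j}\fr t_{ij}.
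\]
The weights of $e_i,V_{ij},\fr t_{ij}$ are $\eps_i,\frac12(\eps_i+\eps_j),\frac12(\eps_j-\eps_i)$. The vectors $e_i$ lie in $C$, the coordinate functionals $e_i^*$ lie in $C^*$, and $\sum e_i$, $\sum e_i^*$ are interior points. A nonzero $X\in\fr t_{ij}$ kills $e_l$ for $l\ne i$, and $X^2e_i$ is a positive multiple of $e_j$. The map $X\mapsto Xe_i$ identifies $\fr t_{ij}$ with $V_{ij}$.

Let $N$ be the group generated by the $\fr t_{ij}$. Every $x\in C^o$ is uniquely of the form $g\sum d_ie_i$ with $g\in N$. We call the numbers $d_i(x)>0$ the \emph{pivots} of $x$. For positive definite matrices they are the pivots of the Cholesky decomposition. They are concave, because $d_i(x)=\min_{g\in N}e_i^*(gx)$. Since $N$ fixes $e_r$, they extend to $C^o+\R e_r$, where $d_r$ takes all real values. An index $s$ is a \emph{source} if $V_{is}=0$ for all $i<s$. In this case $d_s=e_s^*$ is linear. A \emph{monomial} is a function $m=\prod d_i^{\nu_i}$ with $\nu_i\ge0$, $\sum\nu_i=1$. Monomials are concave.

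We now describe seven types of cones, mostly by their interiors.

\medskip
\emph{Type 1: Siegel joins.} Let $V=V_0\oplus V_{1/2}\oplus V_1$, and let $K_0\subset V_0$, $K_1\subset V_1$ be nonzero regular cones. Let $\fr n$ be a space of commuting endomorphisms of $V$ which raise the degree by $\frac12$, such that $\dim\fr n=\dim V_{1/2}$ and
\[
X^2x\in K_1\setminus\{0\}\qquad\text{for all }x\in K_0^o,\ X\in\fr n\setminus\{0\}.
\]
Then $\Theta_x(Xx)=\frac12X^2x$ defines a quadratic map $\Theta_x:V_{1/2}\to V_1$. The \emph{Siegel join} of $K_0$ and $K_1$ has the interior
\[
\exp(\fr n)(K_0^o+K_1^o)=\{(x,w,y)\mid x\in K_0^o,\ y-\Theta_x(w)\in K_1^o\}.
\]
It is convex, since $\eta(\Theta_x(w))=\max_{X\in\fr n}\eta(Xw-\frac12X^2x)$ for $\eta\in K_1^*$. It contains no line, since $\eta\circ\Theta_x$ is definite for interior $\eta$. We call the join \emph{admissible} if the normalizer of $\fr n$ in $\Aut K_0\times GL(V_{1/2})\times\Aut K_1$ has an orbit of codimension at most one in $K_0^o\times K_1^o$. An admissible join is semi-homogeneous. Direct products ($\fr n=0$) and the classical Siegel construction ($K_0=\R_+$) are special cases of joins.

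\medskip
In types 2--6, $C$ is a homogeneous cone and $m$ is a monomial.

\medskip
\emph{Type 2:} $\{(x,z)\in C^o\times\R\mid-\alpha m(x)<z<m(x)\}$, where $\alpha\in(0,1]$.

\medskip
\emph{Type 3: ball cones.} Let $C\subset V'$, and let $Z$ be a Euclidean space of dimension at least 2. Let $H=TM\subset GL(V')\times GL(Z)$ be a connected group with the following properties. The subgroup $T$ is triangular and simply transitive on $C^o$. The subgroup $M$ is compact, fixes some $x_0\in C^o$, and acts orthogonally on $Z$ and transitively on its unit sphere. Finally, $\zeta(z)/m(x)$ is $T$-invariant for some nonzero $\zeta\in Z^*$. The cone is
\[
\{(x,z)\in C^o\times Z\mid\zeta(gz)<m(gx)\text{ for all }g\in M\}.
\]
It is convex and $H$-invariant, and its fibre over $x_0$ is a ball. If $H$ acts on $Z$ by similarities, this is the cone $|z|<m(x)$. Another example is $z^TX^{-1}z<(\det X)^{1/k}$, where $X$ is a positive definite $k\times k$ matrix.

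\medskip
\emph{Type 4:} $\{x\in C^o\mid d_s<m\}$, where $s$ is a source and $\nu_s=0$.

\medskip
\emph{Type 5:} $\{x\in C^o+\R e_r\mid d_r>-m\}$, where $\nu_r=0$.

\medskip
\emph{Type 6:} $\{x\in C^o+\R e_r\mid d_r>d_s\log(d_s/m)\}$, where $s\ne r$ is a source and $\nu_s=\nu_r=0$.

\medskip
Types 2, 4, 5, 6 are convex because the pivots are concave and $d_s$ is linear. Types 5 and 6 contain no line, being fibred by paraboloids over a regular cone. For types 2, 4, 5, orbits of codimension one are provided by the subgroup of $T$, or of $T\times\R_{>0}$, which preserves $d_s/m$, $d_r/m$ or $z/m$. For type 6 one takes the elements of $T$ which multiply $d_s$ and $d_r$ by the same factor, composed with suitable shears $x\mapsto x+c\,d_s(x)e_r$.

\medskip
\emph{Type 7: exceptional cones.} Let $\mathbb K\in\{\R,\mathbb C,\mathbb H,\mathbb O\}$ and $J=\diag(1,-1,-1)$. Let $V$ be the space of Hermitian $3\times3$ matrices $X$ over $\mathbb K$ with $\langle J,X\rangle=0$. It has dimension $5,8,14,26$, respectively, and is an irreducible module of $S=SO(1,2)^0$, $SU(1,2)$, $Sp(1,2)$, $F_{4(-20)}$. For $\kappa\in[0,1]$ put
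\[
K_\kappa=\{X\in V\mid\langle X,Y'+\kappa Y\rangle\ge0\text{ for all }Y,Y'\succeq0\text{ with }\langle J,Y\rangle=-\langle J,Y'\rangle=1\}.
\]
For $\mathbb K=\R$ these are the cones of \cite{CM}.

\begin{lemma}\label{exc}
The $S$-invariant regular cones in $V$ are exactly the cones $\pm K_\kappa$. They are semi-homogeneous.
\end{lemma}

\begin{proof}
Let $\fr s=\fr m\oplus\fr p$ be the standard Cartan decomposition, with maximal compact subgroup $M$, and let $x_0=\diag(2,1,1)$. Then $V=\R x_0\oplus\fr px_0\oplus Z$ with pairwise non-isomorphic irreducible $M$-modules. Here $Z$ is the traceless lower right $2\times2$ block, and $M$ is transitive on its unit sphere. Hence $\R_{>0}\times S$ has orbits of codimension one near $x_0$.

Let $K$ be an invariant regular cone. After a sign change, $x_0\in K^o$. On each $S$-orbit in $K^o$ the functional $x_0^*$ attains a minimum. By \eqref{id} the minimizer lies in $\R x_0\oplus Z$, and so it is $M$-conjugate to a diagonal matrix. Thus $K$ is determined by its diagonal matrices. These form a symmetric sector $\min(x_2,x_3)+\kappa x_1\ge0$, where $x_1=x_2+x_3$. We have $\kappa\le1$, because $\diag(1,-1,2)$ has a non-compact stabilizer. Averaging two opposite boosts of $x_0$ gives $x_0+3\sinh^2t\,\diag(1,0,1)\in K$, whence $\kappa\ge0$.

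Conversely, let $\kappa\in[0,1]$. A diagonal $X$ in the sector satisfies $x_1+x_2\ge0$ and $x_1+x_3\ge0$. This gives $\langle X,Y\rangle\ge x_1$ and $\langle X,Y'\rangle\ge\min(x_2,x_3)$, with equality for diagonal matrix units. So the diagonal matrices of the invariant convex cone $K_\kappa$ form exactly this sector. Hence $K_\kappa$ has interior points, and by irreducibility it contains no line.
\end{proof}

\subsection{Auxiliary results}

The first lemma recognizes Siegel joins.

\begin{lemma}\label{join}
Let $\fr h\subset\fr g$ be a subalgebra with an orbit of codimension at most one in $K^o$. Let $A\in\fr h$ be diagonalizable with eigenvalues in $\{0,\frac12,1\}$, both $0$ and $1$ occurring. Suppose that $\fr h=\fr h_0\oplus\fr n$, where $\operatorname{ad}A$ is $0$ on $\fr h_0$ and $\frac12$ on $\fr n$, and that $\dim\fr n=\dim V_{1/2}$. Then $K$ is of type 1.
\end{lemma}

\begin{proof}
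By Lemma \ref{lim} the spectral projections $\pi_0,\pi_1$ preserve $K$, so the cones $K_i=\pi_iK=K\cap V_i$ are regular. For $x\in K^o$ and $0\ne X\in\fr n$ we have $X^2\pi_0x=X^2x\in K_1\setminus\{0\}$. Commutators of elements of $\fr n$ have square zero and hence vanish. The map $X\mapsto X\pi_0x$ is injective, hence onto $V_{1/2}$. So $\exp\fr n$ moves $x$ into $K^o\cap(V_0\oplus V_1)=K_0^o+K_1^o$. The orbits of $\fr h_0$ in this set have the same codimension as those of $\fr h$ in $K^o$.
\end{proof}

A homogeneous cone of dimension $n\ge2$ is of type 1: take $\fr h=\fr t$ and define $A\in\fr a$ by
\begin{equation}\label{A1}
\eps_1(A)=0,\qquad\eps_i(A)=1\quad(i>1).
\end{equation}

The next lemma recognizes types 2 and 3.

\begin{lemma}\label{split}
Let $H=TM\subset G$ be a connected group with Lie algebra $\fr h$ which contains the homotheties, where $T$ is triangular and $M$ is compact and fixes $x_0\in K^o$. Let $V=V'\oplus Z$ be an $H$-invariant decomposition with $V'=\fr hx_0$ and $Z\cap K=\{0\}$. If $\dim Z=1$, then $K$ is of type 2. If $\dim Z\ge2$ and $M$ is transitive on the spheres of $Z$, then $K$ is of type 3.
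\end{lemma}

\begin{proof}
The projection $C$ of $K$ to $V'$ is a regular cone in which $T$ has an open orbit. So $T$ is simply transitive on $C^o$. The fibre of $K^o$ over $x_0$ is bounded, convex, $M$-invariant and contains $0$. Hence it is an interval or a ball. Let $\zeta\in Z^*$ be an eigenfunctional of $T$. The function $x\mapsto\sup\{\zeta(z)\mid(x,z)\in K^o\}$ is positive, concave, homogeneous of degree one, and a relative invariant of $T$. It is therefore a multiple of a monomial. Since $K$ is determined by its fibre over $x_0$, the claim follows.
\end{proof}

In the next two lemmas we consider a Lie algebra
\begin{equation}\label{graded}
\fr h=\fr h_0\oplus\fr u,\qquad\fr u=\bigoplus_{1\le i<j\le r}\fr h_{ij}.
\end{equation}
Here $\fr h_0$ and $\fr h_{ij}$ have the weights $0$ and $\frac12(\eps_j-\eps_i)$ with respect to an abelian subalgebra $\fr a$ with real eigenvalues, and the $\eps_i$ form a basis of $\fr a^*$.

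\begin{lemma}\label{inv}
Let $E$ be an $\fr h$-module with vectors $e_i$ of weight $\eps_i$, such that $\fr h_{ij}e_l=0$ for $l\ne i$. Suppose that $E'=\bigoplus\fr h_0e_i\oplus\bigoplus\fr h_{ij}e_i$ is $\fr h_0$-invariant, and that $E/E'$ has a single weight $\nu=\sum\nu_i\eps_i$ with all $\nu_i\ge0$ and $\nu_1>0$. Then $E'$ is $\fr h$-invariant.
\end{lemma}

\begin{proof}
Let $X\in\fr h_{ij}$, and let $v\in E'$ have weight $\frac12(\eps_l+\eps_{l'})$. If $Xv\notin E'$, then $2\nu=\eps_l+\eps_{l'}+\eps_j-\eps_i$. The sign conditions force $\{l,l'\}=\{1,i\}$. So $v=Ye_1$, with $Y\in\fr h_{1i}$ if $i>1$ and $Y\in\fr h_0$ if $i=1$. In both cases $Xv=[X,Y]e_1+YXe_1\in E'$, a contradiction.
\end{proof}

\begin{lemma}\label{frame}
Let $\fr h\subset\fr g$ contain the identity matrix and have the form \eqref{graded} with $r\ge2$. Assume the following.

(a) $\fr h_0=\fr a\oplus\fr s_0$, where $\fr a$ is central in $\fr h_0$ and $\fr s_0$ belongs to a connected reductive group, possibly trivial, with compact centre and maximal compact subgroup $M$.

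(b) There are $M$-invariant true eigenvectors $e_i\in K$ and eigenfunctionals $e_i^*\in K^*$ of $\fr a$ with weights $\eps_i$, such that $x_0=\sum e_i$ and $\omega=\sum e_i^*$ are interior points.

(c) $Z=\{v\mid\omega(\fr hv)=0\}$ is a complement to $\fr hx_0$. Either $\dim Z=1$, or $\dim Z\ge2$ and $M$ is transitive on the spheres of $Z$.

Then $K$ is of type 1, 2 or 3.
\end{lemma}

\begin{proof}
Since $\omega>0$ on $K\setminus\{0\}$, every nonzero weight vector in $K$ has one of the weights $\eps_i$. By Lemma \ref{lim}(ii) all weights of $V$ then lie in the simplex spanned by the $\eps_i$. By Lemma \ref{lim}(i) and its dual, a nonzero $X\in\fr h_{ij}$ satisfies
\begin{equation}\label{rel}
Xe_l=0\ \ (l\neq i),\qquad e_l^*X=0\ \ (l\ne j),\qquad e_j^*(X^2e_i)>0.
\end{equation}
So far (c) has not been used.

We show that $\fr a$ is diagonalizable. It rescales the definite form $e_j^*(X^2e_i)$ on $\fr h_{ij}$ and has real eigenvalues, so it acts on $\fr h_{ij}$ by scalars. The nilpotent part $A_n$ of any $A\in\fr a$ therefore commutes with $\fr h$. It kills $x_0$ and $\omega$, so it vanishes on $\fr hx_0$ and has its image in $Z$. On the irreducible $M$-module $Z$ it is a nilpotent intertwiner. Hence $A_n=0$.

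Let $V_e$ be the sum of the weight spaces of the $\eps_i$. Then $\fr h_0x_0\subset V_e$, while $\fr ux_0=\bigoplus\fr h_{ij}e_i$ is a graded subspace of the sum of the other weight spaces. The $M$-module $V/\fr hx_0$ is irreducible. If $\fr h_0x_0\ne V_e$, it follows that $V=V_e\oplus\fr ux_0$, and Lemma \ref{join} applies with \eqref{A1}. Otherwise $\fr h_0x_0=V_e$, and $V/\fr hx_0$ has a single weight $\nu=\sum\nu_i\eps_i$. If $\nu_1=0$, Lemma \ref{join} applies again with \eqref{A1}. If $\nu_r=0$, it applies with $\eps_r(A)=1$ and $\eps_i(A)=0$ for $i<r$. So assume $\nu_1,\nu_r>0$.

We claim that $\fr ux_0$ is $\fr h_0$-invariant. Choose a maximal diagonalizable subalgebra $\tilde{\fr a}\supset\fr a$ of $\fr h_0$, with positive and negative root spaces $\fr n_\pm$. Both algebras $\tilde{\fr a}\oplus\fr n_\pm$ generate simply transitive triangular groups on $K^o\cap V_e$. Let $c_a$ be the diagonal vectors of this homogeneous cone, as in Section \ref{cones}, and put $y=\sum c_a$. Every nonzero $\tilde{\fr a}$-weight vector in $K$ lies in $V_e$ and so has the weight of some $c_a$. By Lemma \ref{lim}(i), each weight vector in $\fr u$ kills all but one $c_a$. Hence $\fr uy$ is $\tilde{\fr a}$-invariant.

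The subalgebra of $\fr h_0$ preserving $\fr uy$ thus contains $\tilde{\fr a}$ and is graded. It also contains the stabilizer of $y$, which is complementary to both $\tilde{\fr a}\oplus\fr n_+$ and $\tilde{\fr a}\oplus\fr n_-$. So it contains $\fr n_-$ and $\fr n_+$ and equals $\fr h_0$. Since $x_0$ is in the $\fr h_0$-orbit of $y$, we get $\fr ux_0=\fr uy$, and the claim follows.

By Lemma \ref{inv}, $\fr hx_0$ is $\fr h$-invariant. The same argument for $K^*$, with the order of the indices reversed, shows that $\omega\fr h$ is invariant, and hence so is $Z$. As $\omega$ vanishes on $Z$, Lemma \ref{split} applies, with $T$ generated by $\tilde{\fr a}\oplus\fr n_+\oplus\fr u$.
\end{proof}

The group $G$ need not be algebraic, as the exponential cone shows. The last lemma supplies the structure that we need nevertheless.

\begin{lemma}\label{levi}
Let $K$ be semi-homogeneous and not homogeneous. Then $\fr g=\fr s\oplus\fr r$, where $\fr r$ is an ideal with real eigenvalues which generates a triangular group, and $\fr s$ belongs to a reductive group with compact centre which contains a maximal compact subgroup $M$ of $G$. In particular, $G=TM$ with $T$ triangular.
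\end{lemma}

\begin{proof}
Let $\hat{\fr g}$ be the Lie algebra of the Zariski closure of $G$. By Chevalley's theorem $[\hat{\fr g},\hat{\fr g}]\subset\fr g$. The Levi decomposition gives $\hat{\fr g}=\fr s\oplus\hat{\fr r}$, where $\hat{\fr r}$ is the sum of the unipotent radical and the split centre of a Levi factor. It suffices to prove $\fr s\subset\fr g$. For this we show that every $Y\in\hat{\fr g}$ with periodic flow $c_\theta=e^{\theta Y}$ lies in $\fr g$.

Since $K^o$ is simply connected, $K^o/G$ is an interval whose interior points are the hypersurface orbits \cite{Mo}. The maps $c_\theta$ permute the $G$-orbits in $V$, and they preserve any orbit to which $Y$ is tangent at one point. If $Y$ is tangent to all hypersurface orbits in $K^o$, then $Y\in\fr g$.

Otherwise let $\Sigma\subset K^o$ be a hypersurface orbit transversal to $Y$. Let $I$ be the component of $0$ in $\{\theta\mid c_\theta\Sigma\subset K^o\}$. The path $\theta\mapsto c_\theta\Sigma$, $\theta\in I$, is strictly monotone in $K^o/G$. By periodicity $I$ is bounded, and after changing $\Sigma$ we have $I=(-a,a)$.

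The union of these orbits is open. It is also closed in $K^o$. Indeed, let $y_i\in c_{\theta_i}\Sigma$ converge in $K^o$. Then $c_\theta y_i\in K^o$ for all $\theta$ in a fixed neighbourhood of $0$ and all large $i$, so the $\theta_i$ stay in a compact part of $I$. Thus $K^o/G\cong I$.

For $0<b<a$ the convex set $K^o\cap c_bK^o\cap c_{-b}K^o$ corresponds to the interval $(b-a,a-b)$. Letting $b\to a$, we see that $\Sigma$ is convex. So $\Sigma$ spans a $G$-invariant hyperplane. This hyperplane is $\hat{\fr g}$-invariant, which contradicts transversality.
\end{proof}

\subsection{The classification}

Let $K$ be semi-homogeneous and not homogeneous, and let $M$ be as in Lemma \ref{levi}, with Lie algebra $\fr m$. Then $M$ is the stabilizer of some $x_0\in K^o$. Let $Z$ be the orthogonal complement of $\fr gx_0$ with respect to $F''(x_0)$. By the slice theorem, either $\dim Z=1$, or $\dim Z\ge2$ and $M$ is transitive on the spheres of $Z$. We treat the possibilities in turn. A superscript $M$ denotes the fixed points of $M$.

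\medskip
Case 1: $\dim Z\ge2$. We have $Z^M=0$ and $\fr s^M\subset\fr m$, hence $V^M=\fr r^Mx_0$. So $K\cap V^M$ is a homogeneous cone, and $\fr r^M$ generates a simply transitive triangular group on it. Take $\fr a\subset\fr r^M$ and $\eps_i,e_i,e_i^*$ as in Section \ref{cones}, and move $x_0$ to $\sum e_i$. Extend the $e_i^*$ to $V$ by averaging over $M$. By \eqref{id} the $M$-invariant functional $x_0^*$ vanishes on the off-diagonal part of $V^M$. After rescaling the $e_i^*$ we thus have $x_0^*=\sum e_i^*$.

Let $\fr u\subset\fr r$ be the ideal of nilpotent elements. It contains $[\fr g,\fr r]$, and hence all weight spaces of $\fr a$ in $\fr g$ with nonzero weight. Let $\fr u_\alpha\ne0$ be a weight space, with a basis $X_a$ that is orthonormal for an $M$-invariant scalar product. The operator $\Delta_\alpha=\sum X_a^2$ commutes with $M$, and $x_0^*(\Delta_\alpha x_0)>0$. Hence there are $i,j$ such that $2\alpha=\eps_j-\eps_i$ and $\Delta_\alpha e_i$ is a nonzero multiple of $e_j$.

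Products of $n$ elements of $\fr u$ vanish. So $i\ne j$, and the pairs $(i,j)$ which occur form no directed cycle. After renumbering, $\fr g$ has the form \eqref{graded}, and $\fr u_0=0$. The latter implies that $\fr r\cap\fr g_0$ is central in $\fr g_0$. Thus it commutes with $M$ and equals $\fr a$, and $\fr m+[\fr g_0,\fr g_0]\cong\fr s$ is a complement to $\fr a$ in $\fr g_0$. So (a) and (b) of Lemma \ref{frame} hold with $\omega=x_0^*$, and (c) holds by \eqref{id}.

\medskip
Case 1.1: $r\ge2$. By Lemma \ref{frame}, $K$ is of type 1, 2 or 3.

\medskip
Case 1.2: $r=1$ and $V$ is reducible. Now $\fr g=\R I\oplus\fr s$ acts completely reducibly, and $V^M=\R x_0$. So $x_0$ lies in an irreducible summand $V'$. Since $V/\fr gx_0$ is irreducible under $M$, we have $V'=\fr gx_0$. An invariant complement has no $M$-fixed vector and hence meets $K$ only in $0$. By Lemma \ref{split}, $K$ is of type 3.

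\medskip
Case 1.3: $r=1$ and $V$ is irreducible. Since $V^M=\R x_0$, the module is absolutely irreducible. A compact ideal of $\fr s$ kills $x_0$ and hence $V$, so $\fr s$ is semisimple without compact factors. If $\fr s$ were not simple, then $V=V_1\otimes V_2$ and $x_0=x_1\otimes x_2$. The $M$-module $Z$ would then be $(V_1/\R x_1)\otimes(V_2/\R x_2)$, with both factors of dimension at least 2. This is impossible, because $M$ preserves the rank of tensors. So $\fr s$ is simple. Its generic orbits have codimension 2, and in particular $\dim V\le\dim\fr s+2$.

Suppose that $\fr s$ is a complex Lie algebra. Since $V^M\ne0$, the module $V$ consists of the Hermitian tensors over an irreducible complex module $U$, and $(\dim U)^2\le2\dim_{\mathbb C}\fr s+2$. This leaves only the standard modules of $\fr{sl}_l(\mathbb C)$ and $\fr{sp}_{2l}(\mathbb C)$ and their duals. In these cases all $uu^*$, $u\neq0$, are conjugate to highest weight vectors. Up to sign, both $K$ and $K^*$ therefore contain the positive semidefinite cone. So $K$ is this cone, which is homogeneous, a contradiction.

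Hence $\fr s_{\mathbb C}$ is simple, and its ring of invariants on $V_{\mathbb C}$ has dimension 2. For a connected semisimple group such a ring is polynomial \cite{Ke}. The irreducible modules of simple groups with a polynomial ring of invariants are listed in \cite{KPV}, see also \cite{PV}. Those with two generators are, up to duality,
\[
(SL_2,S^4),\quad(SL_3,S^3),\quad(Sp_6,\Lambda^2_0),\quad(F_4,26),\quad(Spin_{13},64),
\]
and the adjoint modules of $SL_3$, $Sp_4$, $G_2$.

We need a non-compact real form with $\dim V^M=1$. The module $(Spin_{13},64)$ is excluded because it is symplectic. The module $(SL_3,S^3)$ has no vector fixed by $SO(3)$ or $U(2)$. An adjoint module has an $M$-fixed vector only for a Hermitian real form, which leaves $\fr{su}(1,2)$ and $\fr{sp}(4,\R)$. For $\fr{sp}(4,\R)$ we have $V=S^2\R^4$, and as above $K$ would be the positive semidefinite cone. The split forms of $Sp_6$ and $F_4$ have no $M$-fixed vector in the given modules. What remains are the four modules of Lemma \ref{exc}, so $K$ is of type 7.

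\medskip
Case 2: $\dim Z=1$. The group $T$ of Lemma \ref{levi} has dimension $n-1$ and acts freely on $K^o$. As in \cite{Vin}, we project along a $T$-invariant extreme ray $\R_+e$. Let $\hat W$ be the common kernel of all $\eta\in K^*$ with $\eta(e)=0$. We choose $e$ such that $\dim\hat W$ is minimal, and denote the weight of $e$ by $\chi$.

The image $K'$ of $K^o$ in $V'=V/\hat W$ is the interior of a regular cone, and its full preimage is $K^o+\R e$. So each fibre $D$ of $K^o\to K'$ is the open epigraph of a finite convex function $\varphi$ on an affine space modelled on $W=\hat W/\R e$. Let $\Gamma$ be the kernel of the action of $T$ on $V'$, with Lie algebra $\fr c$. The $\Gamma$-orbits in $D$ have codimension $\delta\in\{0,1\}$, and the $T/\Gamma$-orbits in $K'$ have codimension $1-\delta$.

Fix $D$, let $E$ be its span, and let $\rho\in E^*$ be the $\Gamma$-invariant functional equal to 1 on $D$. Since $\varphi$ is finite, the multiples of $\rho$ are the only elements of $(K\cap E)^*$ which vanish at $e$. Put $\Phi=K\cap\hat W$. Applying Lemma \ref{lim} to $(K\cap E)^*$, we obtain the following for $0\ne Y\in\fr c$.

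\begin{itemize}
\item[($\alpha$)] The eigenvalues of $Y$ on $E$ lie between $0$ and $\chi(Y)$. If $\chi(Y)\ne0$, then this eigenvalue is simple.
\item[($\beta$)] If $\chi(Y)=0$, then the last nonzero power of $Y$ on $E$ has the form $Y^p=v\otimes\rho$, with $p$ even and $v\in\Phi$.
\end{itemize}

Indeed, an extreme eigenvalue carries a nonzero functional of the dual cone. If the eigenvalue differs from $\chi(Y)$, this functional vanishes at $e$ and so is a multiple of $\rho$. If $\chi(Y)\neq0$, the same argument shows that $Y$ is scalar on the eigenspace of $\chi(Y)$. If this eigenspace had dimension greater than one, a functional supporting $K$ at $e$ in it, composed with the spectral projection, would vanish at $e$ without being a multiple of $\rho$. In ($\beta$), the transpose of $Y^p$ maps the dual cone into its elements vanishing at $e$.

\medskip
Case 2.1: $\chi$ vanishes on $\fr c$. Then $\Gamma$ is unipotent and preserves the height above the graph of $\varphi$. So $\delta=1$, the cone $K'$ is homogeneous, and $\Gamma$ is simply transitive on the graph. Hence $\varphi$ is smooth and $\det\varphi''$ is constant. The constant is positive because $D$ contains no line. By the J\"orgens-Calabi-Pogorelov theorem \cite{Po}, $\varphi$ is a quadratic polynomial. The unipotent group $\Gamma$ preserves $\varphi''$ and so acts trivially on $W$.

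Choose a splitting $V=V'\oplus W\oplus\R e$ with coordinates $(x,w,t)$, and write $\varphi=\langle B_xw,w\rangle+\langle l_x,w\rangle+\psi(x)$. An element $Y\in\fr c$ maps $(x,w,t)$ to $(0,b_Y(x),2\langle a_Y,w\rangle+f_Y(x))$. Invariance of the graph means $a_Y=B_xb_Y(x)$ and $\langle l_x,b_Y(x)\rangle=f_Y(x)$. Hence $Y\mapsto a_Y$ is an isomorphism onto $W^*$, and both $B_x^{-1}$ and $B_x^{-1}l_x$ are linear in $x$. A linear change of $w$ then removes $l_x$, and
\[
K^o=\{x\in K',\ d_r>\psi(x)\},\qquad d_r=t-\langle B_xw,w\rangle.
\]

The group $\Gamma$ is simply transitive on the complements to $\R e$ in $\hat W$. So $T=T_1\Gamma$, where $T_1\cong T/\Gamma$ is the stabilizer of $W$. The group $T_1$ permutes the fibrewise minima of $\varphi$ and hence preserves $V'\oplus\R e$. Apply Section \ref{cones} to $T_1$ and $K'$, with indices $1,\dots,r-1$. Choose the complement $V'$ in $V'\oplus\R e$ compatible with the weight decomposition, which changes $\psi$ by a linear function.

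The set $\{x\in K',\ d_r>0\}$ is the interior of a homogeneous cone $C$ with pivots $d_1,\dots,d_r$. Its triangular group is generated by $\Gamma$, the block diagonal parts of $T_1$, and the maps $(x,\lambda w,\lambda^2t)$. Since $K$ is not homogeneous, $\psi$ is not linear.

Write $\chi=\sum\nu_i\eps_i$, so that $\sum\nu_i=1$. For a nonzero weight vector $Y\in\fr c$, the vector $Y^2\sum e_i$ is a positive multiple of $e$. So $Y$ has a weight $\frac12(\chi-\eps_i)$ and kills the other $e_l$. As in Lemma \ref{frame}, $\fr a$ is then diagonalizable on $\fr c$ and on $W$. Lemma \ref{join} with \eqref{A1} now gives
\begin{equation}\label{free}
\text{$K$ is of type 1 if $\nu_1=0$ and $\fr a$ is diagonalizable on $V'\oplus\R e$.}
\end{equation}

For $X$ in the Lie algebra $\fr t_1$ of $T_1$, let $Xx$ and $\ell_X(x)e$ be the two components of the image of $x\in V'$. Then
\begin{equation}\label{psi}
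\psi'(x)Xx=\chi(X)\psi(x)+\ell_X(x).
\end{equation}
For $X\in\fr t_{ij}$ the functional $\ell_X$ is supported on the weight $\chi+\frac12(\eps_i-\eps_j)$, and differentiating \eqref{psi} gives
\begin{equation}\label{psi2}
\psi''(x)(Xx,Xx)=\ell_X(Xx)-\psi'(x)X^2x.
\end{equation}

\medskip
Case 2.1.1: $\chi$ is none of the $\eps_i$. By \eqref{psi} we have $\psi=c\prod d_i^{\nu_i}$ at the diagonal points $\sum d_ie_i$. At $x=\sum e_i$ the term $\ell_X(Xx)$ in \eqref{psi2} vanishes, because $\chi\neq\eps_j$. So on $V_{ij}$ the form $\psi''$ is a positive definite form times $-c\nu_j$. If $c=0$, the semidefinite form $\psi''$ vanishes at this point. It then vanishes everywhere by equivariance, which is excluded.

Let $c>0$. Convexity on the diagonal forces $\nu_s>1$ for one index $s$ and $\nu_j\le0$ for all others. Convexity along the $V_{is}$ shows that $s$ is a source. For $\fr t_{ij}\neq0$ the weight $\chi+\frac12(\eps_i-\eps_j)$ then has a negative $j$-th coefficient, so $\ell_X=0$. Hence $\psi=c\prod d_i^{\nu_i}$ on all of $K'$. Solving $d_r>\psi$ for $d_s$, we see that $K$ is of type 4.

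Let $c<0$. Convexity forces $\nu_i\ge0$ for all $i$. Hence $\ell_X(e_l)=0$ for $X\in\fr t_{ij}$, $l\ne i$. So the orbit of $\sum e_i$ in $V'\oplus\R e$ has as its tangent space an $\fr a$-invariant complement to $\R e$, and $\fr a$ is diagonalizable. If $\nu_1=0$, then \eqref{free} applies. If $\nu_1>0$, this complement is $T_1$-invariant by Lemma \ref{inv}. Taking it as $V'$, we get $\ell_X=0$ for all $X$ and $\psi=c\prod d_i^{\nu_i}$. So $K$ is of type 5.

\medskip
Case 2.1.2: $\chi=\eps_s$. For $A\in\fr a$ we have $\ell_A=-b(A)e_s^*$, where $b=\sum b_j\eps_j$ and $\sum b_j=0$. By \eqref{psi}, up to a linear term, $\psi=-d_s\sum b_j\log d_j$ on the diagonal. Convexity gives $b_j\ge0$ for $j\ne s$.

If $s$ is a source, then $\ell_X=0$ for all $X\in\fr t_{ij}$, again because of a negative coefficient. So the formula for $\psi$ holds on all of $K'$, we have $b\ne0$, and $K$ is of type 6.

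If $s$ is not a source, take $0\ne X\in\fr t_{is}$. At diagonal points, \eqref{psi2} shows that $\partial\psi/\partial d_s$ is bounded above. Hence $b=0$, and \eqref{free} applies because $s\neq1$.

\medskip
Case 2.2: $\chi(\gamma)=1$ for some $\gamma\in\fr c$. Let subscripts denote the eigenspaces of $\gamma$. By ($\alpha$), $E$ has weights in $[0,1]$ and $V_1=\R e$. By ($\beta$), $\fr c$ has weights in $[0,1)$. Moreover, $\fr t=\fr t_0+\fr c$. The spectral projection onto $\R e$ defines a functional $\eta\in K^*$ with $\eta(e)=1$.

Choose $y\in D\cap(E_0\oplus E_1)$, and let $y^*$ refer to the cone $K\cap E$. The subspace $\R y+\fr cy$ has codimension $\delta$ in $E$. We have $\fr c_0y\subset E_0\oplus E_1$, and $\fr c_\mu y\subset E_\mu$ for $\mu>0$. Hence $E_\mu=\fr c_\mu y$ for all $\mu\in(0,1)$, with at most one exception $\mu=\nu$. By \eqref{id}, $y^*$ is supported on the weights $0,\nu,1$. Since $y^*(Y^2y)>0$ for $0\neq Y\in\fr c_\mu$, $\mu>0$, the only possible positive weights of $\fr c$ are $\frac12$ and $\frac\nu2$. So the weights of $E$ are among $0,\frac\nu2,\nu,\frac12,1$.

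For these $Y$ we have $p=2$ in ($\beta$). This is clear for $\mu=\frac12$. For $\mu=\frac\nu2$, a value $p\ge4$ would require $\frac32\nu=\frac12$ and $2\nu=1$. So $Y^2$ vanishes on $\Phi$, and by Lemma \ref{lim}(i) so does $Y$.

It follows that the face $\Phi\cap\ker\eta$ is $T$-invariant. If it were nonzero, it would contain an invariant extreme ray whose space $\hat W$ lies in $\hat W\cap\ker\eta$. This contradicts the choice of $e$. Thus
\begin{equation}\label{face}
\Phi\cap\ker\eta=\{0\}.
\end{equation}

By ($\beta$) and \eqref{face} we get $\fr c=\R\gamma\oplus\fr c_{1/2}$. By Lemma \ref{lim}(ii) and \eqref{face}, $\gamma$ vanishes on $E_0$, and the projection onto $E_0$ preserves $K\cap E$. This projection maps $D$ onto the whole affine space $E_0\cap\{\rho=1\}$, so $\dim E_0=1$. Consequently $V_0\cong V'$, the element $\gamma$ vanishes on $V_0$, and $K\cap V_0$ is identified with the closure of $K'$. Applying $e^{t\gamma}$, we see that $K'+\R_{>0}e\subset K^o$.

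If $\delta=0$, then $V=V_0\oplus\fr c_{1/2}y\oplus\R e$. The element $\gamma$ rescales the definite form $\eta(Y^2y)$ on $\fr c_{1/2}$ and is thus diagonalizable. By Lemma \ref{join}, $K$ is of type 1.

If $\delta=1$, then $K'$ is homogeneous, and $\fr t_0$ is the direct sum of the ideals $\R\gamma$ and $\fr t_0\cap\ker\chi$. The second ideal acts simply transitively on $K'\subset V_0$. It provides a Cartan subalgebra and vectors $e_i,e_i^*$, $i<r$, as in Section \ref{cones}. Let $\fr a$ be spanned by this subalgebra and $\gamma$, and put $e_r=e$, $e_r^*=\eta$, $\eps_r=\chi$, $x_0=\sum e_i$.

For a nonzero weight vector $Y\in\fr c_{1/2}$ we have $0\neq Y^2x_0\in\R e$, so its weight is $\frac12(\eps_r-\eps_i)$ for some $i$. Thus $\fr t$ has the form \eqref{graded} and satisfies (a) of Lemma \ref{frame} with $\fr s_0=0$. By \eqref{face}, $\omega=\sum e_i^*$ is interior to $K^*$, which gives (b). By \eqref{rel}, the spaces $\fr a$ and $\fr t_{ij}$ are mutually orthogonal for the form $\omega(XYx_0)$, which is positive on each of them. This gives (c) with $\dim Z=1$. So $K$ is of type 1 or 2.

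\medskip
This completes the case study, and we can state the main result.

\begin{theorem}\label{main}
A regular convex cone $K\subset\R^n$, $n\ge2$, is semi-homogeneous if and only if it is isomorphic to one of the following cones of Section \ref{cones}:

1. an admissible Siegel join of two cones of smaller dimension;

2. a cone $-\alpha m<z<m$ over a homogeneous cone, with $\alpha\in(0,1]$;

3. a ball cone over a homogeneous cone;

4. a cone $d_s<m$;

5. a cone $d_r>-m$;

6. a cone $d_r>d_s\log(d_s/m)$;

7. an exceptional cone $K_\kappa$, $\kappa\in[0,1]$, of dimension $5$, $8$, $14$ or $26$.

Every semi-homogeneous cone is obtained by repeated admissible joins from rays and at most one cone of types 2--7.
\end{theorem}

\begin{proof}
The listed cones are regular and semi-homogeneous by Section \ref{cones}. Homogeneous cones are of type 1 by Lemma \ref{join}, and all other semi-homogeneous cones are covered by the cases above. In an admissible join, the codimensions of the generic orbits of $\Aut K_0$ and $\Aut K_1$ add up to at most one. So both factors are semi-homogeneous and one of them is homogeneous. The last assertion follows by induction on $n$.
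\end{proof}

For $n=3$ and $C$ an orthant, types 2, 4, 5, 6 give the power and exponential cones of \cite{H1}. The non-product families of \cite{V1} are of types 2--6, with $C$ an orthant, the three-dimensional Lorentz cone, or its product with a ray.

\section{Analytic solutions of affine spheres}\label{s4}

Let $C$ be a homogeneous cone and $m=\prod d_j^{\nu_j}$ a monomial. Put
\[
p_j=\sum_{i<j}\dim V_{ij},\quad q_j=\sum_{l>j}\dim V_{jl},\quad n_j=1+\frac{p_j+q_j}2,\quad\sigma_j=n_j+\nu_j\xi,
\]
where $\xi$ is a variable. We consider two families of cones.

Family I consists of the cones $\{(x,z)\mid x\in C^o,\ z\in m(x)B\}$. Here $B$ is either the open unit ball in $\R^k$, or $k=1$ and $B\neq\R$ is an open interval with $0$ in its closure. The family contains type 2 and the ball cones $|z|<m$. It also contains those cones of types 4 and 5 whose distinguished pivot belongs to a one-dimensional direct factor. Family II consists of the cones of type 6.

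\subsection{The differential equation}

For family I, where $z\ne0$, invariance leads to the Ansatz
\[
F=-\sum n_j\log d_j-k\log|z|+\phi(u),\qquad u=\log\frac{|z|}m,\qquad\xi=\phi'(u).
\]
In this case we set
\[
P=(\xi-k)^k\prod\sigma_j^{n_j},\qquad Q=(\xi-k)^k\prod\sigma_j^{1+p_j}.
\]
For family II the Ansatz is
\[
F=-\sum_{j\ne r}n_j\log d_j-n_r\log d_s+\phi(u),\qquad u=\frac{d_r}{d_s}-\log\frac{d_s}m,\qquad\xi=-\phi'(u),
\]
and we set
\[
P=\xi^{n_s+n_r}\prod_{j\ne s,r}\sigma_j^{n_j},\qquad Q=\xi^{2+p_r}\prod_{j\ne s,r}\sigma_j^{1+p_j}.
\]

\begin{lemma}\label{ode}
Let $\xi>0$, and let $\xi>k$ if $k\ge2$. For a suitable volume form, the equation $\det F''=e^{2F}$ is equivalent to the first order equation
\begin{equation}\label{first}
Q(\xi)\left(\frac{P'(\xi)}{P(\xi)}\frac{d\xi}{d\phi}-1\right)=e^{2\phi}.
\end{equation}
Its solutions satisfy $F''\succ0$. The arc length orthogonal to the level sets of $u$ is given by $d\ell^2=\frac{\xi P}{QP'}e^{2\phi}\,du^2$.
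\end{lemma}

\begin{proof}
By equivariance it suffices to compute at diagonal points with $d_j=1$, where in family II the pivot $d_r$ is left free. For suitable norms on the $V_{ij}$ we have $d_j=x_j-\sum_{i<j}|x_{ij}|^2/x_i$, up to terms of third order in the off-diagonal coordinates. Hence the $V_{ij}$ split off from $F''$. They contribute the factors $\sigma_j^{p_j}$ to the determinant, and the factor $\xi^{p_r}$ for $j=r$ in family II.

In family I the $k-1$ angular directions of $z$ split off as well, each with the factor $(\xi-k)/|z|^2$. The remaining part of $F''$ is
\[
\sum\sigma_j\,dx_j^2+(k-\xi)\Bigl(du+\sum\nu_j\,dx_j\Bigr)^2+\phi''du^2.
\]
Here logarithmic differentiation of $P$ gives
\begin{equation}\label{pos}
\frac{(\xi-k)P'}{\xi P}=1-(\xi-k)\sum\frac{\nu_j^2}{\sigma_j}>0\qquad(\xi\ge0).
\end{equation}
In family II, completing squares brings the remaining part to the form
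\[
\sum_{j\neq s,r}\sigma_j\Bigl(dx_j-\frac{\xi\nu_j}{\sigma_j}dx_s\Bigr)^2+\frac{\xi P'}P\,dx_s^2+2\xi\,du\,dx_s+\phi''du^2.
\]
In both families the restriction of $F''$ to $du=0$ is therefore positive definite, and its Schur complement is $\phi''-\xi P/P'$. Up to a constant factor,
\[
\det F''=e^{2F-2\phi}\,\frac{QP'}{\xi P}\Bigl(\phi''-\frac{\xi P}{P'}\Bigr).
\]
Since $\phi''=\xi\,d\xi/d\phi$, this gives \eqref{first}. The Schur complement then equals $\xi Pe^{2\phi}/(QP')>0$, and it is the coefficient of $du^2$ in $d\ell^2$.
\end{proof}

We call the cone \emph{balanced} if $Q/P$ is constant. In family I this means that $\prod\sigma_j^{p_j-q_j}$ is constant. The condition holds in the following cases:
\begin{itemize}
\item $C$ is an orthant and $m$ is arbitrary;
\item more generally, $C$ is a product of irreducible symmetric cones and $m$ is a product of powers of their determinants;
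\item $C$ is any homogeneous cone and $\nu_j=n_j/\dim C$.
\end{itemize}
A cone of family II is balanced if $C=C'\times L$, where $L$ is $\R_+^2$ or a Lorentz cone with pivots $d_s,d_r$, and $(C',m)$ is one of the pairs just listed. In particular, the root-determinant and log-determinant cones of conic optimization \cite{CKV} are balanced.

For a balanced cone $P$ is a polynomial, and we may normalize the volume form so that $Q=P$. Then \eqref{first} reads $dP/d\phi-P=e^{2\phi}$, as in \cite{H1}, and it integrates to
\begin{equation}\label{int}
P(\xi)=y^2+cy,\qquad|y|=e^\phi,\qquad d\ell^2=\frac{dy^2}{\xi P'(\xi)}.
\end{equation}

\subsection{Construction of the affine spheres}

It remains to determine the constant $c$ and the range of $y$.

Consider family I with $k=1$. By \eqref{pos}, $P$ increases on $[0,\infty)$, with $P'(0)=0$, $P''(0)>0$ and $P(1)=0$. Put $c_0=2\sqrt{-P(0)}$. For $c\in[0,c_0]$ let $\xi(y)$ be the nonnegative root of $P(\xi)=y^2+cy$. It is positive, except at $y=-c_0/2$ when $c=c_0$. Let $t(y)$ be a solution of
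\begin{equation}\label{t}
\log|t|=\int\frac{dy}{y\,\xi(y)},\qquad\operatorname{sgn}t=\operatorname{sgn}y,
\end{equation}
which is smooth at $y=0$ if this point lies in the range of $y$. Written in terms of $\xi$, the integrand is rational in $\xi$ and $\sqrt{c^2+4P(\xi)}$, so the integral is hyperelliptic. Up to reflection, the table in the next theorem lists all intervals $B$ except $(0,\infty)$, for which the cone is $C\times\R_+$.

\begin{theorem}\label{spheres}
Up to an additive constant, the canonical potential of a balanced cone is given as follows. Sums and products containing $n_j/\nu_j$ run over the indices with $\nu_j>0$.

1. If $B$ is the unit ball in $\R^k$, then
\[
F=\sum_j(n_j+k\nu_j)\Bigl(\frac12\log\sigma_j-\log d_j\Bigr),\qquad\frac{|z|^2}{m^2}=(\xi-k)\prod\Bigl(\xi+\frac{n_j}{\nu_j}\Bigr)^{-\nu_j},
\]
where $\xi\in[k,\infty)$.

2. If $B$ is an interval, then
\[
F=-\sum n_j\log d_j+\log\frac yz,\qquad\frac zm=t(y),
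\]
where $t$ is scaled to have the range $B$, and
\[
\begin{array}{lll}
B=(-a,b),\ a\ge b>0:&\quad c\in[0,c_0),&\quad y\in\R;\\
B=(-\infty,b),\ b>0:&\quad c=c_0,&\quad y>-c_0/2;\\
B=(-a,0),\ a>0:&\quad c=c_0,&\quad y<-c_0/2.
\end{array}
\]
In the first line, $c$ is the unique solution of
\begin{equation}\label{ab}
\log\frac ab=\int_0^\infty\Bigl(\frac1{\xi(-y)}-\frac1{\xi(y)}\Bigr)\frac{dy}y.
\end{equation}

3. In family II,
\[
F=-\sum_{j\ne r}n_j\log d_j-n_r\log d_s+\frac12\log P(\xi),\qquad u=\frac{n_s+n_r}{2\xi}+\frac12\sum\nu_j\log\Bigl(1+\frac{n_j}{\nu_j\xi}\Bigr),
\]
where $\xi\in(0,\infty)$.

In each case the affine sphere $F=0$ is the image of the map $v\mapsto e^{F(v)/n}v$, $v\in K^o$.
\end{theorem}

\begin{proof}
In cases 1 and 3 we take $c=0$ in \eqref{int}. Then $\phi=\frac12\log P$ and $du=\pm P'\,d\xi/(2\xi P)$, and integration gives the stated formulas. In case 1, $|z|^2/m^2$ is an analytic function of $\xi$ with positive derivative, mapping $[k,\infty)$ onto $[0,1)$. So $F$ is analytic also at $z=0$. In case 3, $u$ decreases from $\infty$ to $0$.

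In case 2, equation \eqref{t} is the relation $du=d\phi/\xi$. Since $\xi(0)=1$, near $y=0$ we have
\[
t=\mathrm{const}\cdot y\exp\int_0^y\Bigl(\frac1{\xi(\tau)}-1\Bigr)\frac{d\tau}\tau.
\]
So $t$ is analytic with positive derivative, and $F$ is analytic at $z=0$. As $|y|\to\infty$, the function $\xi$ grows like a positive power of $|y|$, and $t$ has finite nonzero limits. For $c<c_0$ the range of $t$ is thus an interval $(-a,b)$ satisfying \eqref{ab}.

The right-hand side of \eqref{ab} is continuous and strictly increasing in $c$, and it vanishes at $c=0$. For $c=c_0$ the function $\xi$ vanishes to first order at $y=-c_0/2$. By monotone convergence the right-hand side therefore tends to $\infty$ as $c\to c_0$, and \eqref{ab} has a unique solution. For $c=c_0$ the same zero of $\xi$ gives $t\to-\infty$ as $y\downarrow-c_0/2$, and $t\to0$ as $y\uparrow-c_0/2$. This yields the other two lines of the table.

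By Lemma \ref{ode}, and by continuity at $z=0$, in all cases $\det F''$ is a positive constant times $e^{2F}$, and $F''\succ0$. By Section \ref{s2} it remains to show that the metric $F''$ is complete. It is invariant under a group whose orbit space is an interval, so it suffices that the open ends of this interval are at infinite distance. We use the expression for $d\ell$ in \eqref{int}. As $|y|\to\infty$, we have $\xi P'\sim(\deg P)\,y^2$. As $y\to-c_0/2$ in case 2, we have $\xi P'\sim2(y+c_0/2)^2$. As $y\to0$ in case 3, we have $\xi P'\sim(n_s+n_r)y^2$. In each case $\int d\ell$ diverges.
\end{proof}

For $n=3$ these are the solutions of \cite{H1}. For $C$ an orthant, case 1 is the solution of \cite[Section 6]{H2}. For $n=4$, case 3 gives the exponential solutions of \cite{V2}, and case 2 determines the integration constant which is left open there for the asymmetric power cones. For unbalanced cones of families I and II we have only the reduction \eqref{first}. We have not found closed formulas for these, nor in general for the cones outside the two families.

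\end{document}
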